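\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{q}[thm]{Question}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\OT}{\textup{OT}}
\newcommand{\HT}{\textup{HT}}
\newcommand{\RT}{\textup{RT}}
\newcommand{\RRT}{\textup{RRT}}
\newcommand{\RCA}{\textup{RCA}_0}
\newcommand{\WKL}{\textup{WKL}_0}
\newcommand{\ACA}{\textup{ACA}_0}

\title[The effective content of the Owings sumset theorem]{The
effective content and reverse mathematics of the Owings sumset theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Owings sumset theorem (OT) says that for every $2$-coloring of
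$\mathbb N$ there is an infinite set $B$ such that $B+B$ is
monochromatic, where the sums $x+x$ are included. Owings asked in 1974
whether this is true. Huang, Lian, Shao, Xiao, Xu, and Zhang proved it
in 2026, using ultrafilters and topological dynamics. Their work left
open whether a computable coloring must have an arithmetical solution,
and whether OT is provable in ACA$_0$.

We answer both questions positively and find the exact arithmetical
bound. Every computable $2$-coloring has a $\Pi^0_2$ solution, whereas
a known lower bound shows that it need not have a $\Sigma^0_2$ one.
Every degree that is PA relative to $\emptyset'$ also computes a
solution. The same results hold for the weighted form of OT, which
concerns the numbers $mx+\ell y$ with $x \leq y$. They come from an
elementary dichotomy: either the jump of the coloring computes a
solution, or a solution can be obtained by one application of Ramsey's
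Theorem for pairs.
\end{abstract}

\maketitle

\section{Introduction}

When a theorem about colorings of $\mathbb N$ is proved with
ultrafilters, it is natural to ask how complicated the sets it produces
have to be, and which set existence axioms it needs. We study these
questions for the recent solution to a problem of Owings on
monochromatic sumsets. Our main result is that solutions to this
theorem satisfy the same optimal arithmetical bound as solutions to
Ramsey's Theorem for pairs.

Background on computability theory and reverse mathematics can be found
in \cite{Hbook,Simpson}. Each principle below asserts that every
coloring of some kind admits an infinite set of some kind. We call the
coloring an \emph{instance} of the principle, and the set a
\emph{solution} to that instance. The set $\mathbb N$ includes $0$.

According to Hindman's Theorem (HT)~\cite{H74}, every finite coloring
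of $\mathbb N$ admits an infinite set whose nonempty finite sums of
distinct elements are all colored alike. Blass, Hirst, and
Simpson~\cite{BHS} placed HT between $\ACA$ and $\ACA^+$. Its
restriction $\HT^{=2}_2$ to two colors and sums of exactly two distinct
elements is much weaker, being a special case of Ramsey's Theorem for
pairs and two colors, $\RT^2_2$. Even so, Csima, Dzhafarov,
Hirschfeldt, Jockusch, Solomon, and Westrick~\cite{CDHJSW} found a
computable instance of $\HT^{=2}_2$ with no $\Sigma^0_2$ solution.

The situation changes if an element may be added to itself.
Owings~\cite{Owings} asked whether every $2$-coloring of $\mathbb N$
admits an infinite $B$ such that $B+B=\{x+y : x,y \in B\}$ is
monochromatic. Ramsey's Theorem will make the sums of distinct elements
monochromatic, and will do the same for the doubles, but it gives no
reason for the two colors to match. Indeed, Hindman~\cite{H79} showed
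that the corresponding statement for three colors is false. For two
colors, he gave a positive answer under an additional hypothesis, which
holds for instance when one color contains arbitrarily long intervals.
The general case was settled only in 2026, by Huang, Lian, Shao, Xiao,
Xu, and Zhang~\cite{HLSXXZ}. They proved each of the following
statements.

\begin{defn}
For $m,\ell \geq 1$, let $\OT^{m,\ell}$ be the statement that for every
$c : \mathbb N \rightarrow 2$ there is an infinite set $B$ such that
$c$ is constant on
\[
\{mx+\ell y : x,y \in B \text{ and } x \leq y\}.
\]
We write OT for $\OT^{1,1}$, and call it the \emph{Owings sumset
theorem}.
\end{defn}

A solution to OT is also a solution to $\HT^{=2}_2$, so the lower bound
in~\cite{CDHJSW} applies to OT. We know of no earlier arithmetical upper
bound. The arguments in~\cite{HLSXXZ} use the algebra of
$\beta\mathbb N$ and minimal dynamical systems, and for general weights
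also maximal equicontinuous factors. Two questions familiar from the
study of HT thus arise. Does every computable instance of OT have an
arithmetical solution? Is OT provable in $\ACA$?

We will show that the answer to both is yes, for all weights. Every
computable instance of $\OT^{m,\ell}$ has a $\Pi^0_2$ solution, and has
a solution computable in any given degree that is PA relative to
$\emptyset'$ (Theorem~\ref{upper}). The first bound is optimal
(Corollary~\ref{optimal}). Moreover, $\ACA$ proves
$\forall m,\ell \geq 1\ \OT^{m,\ell}$ (Theorem~\ref{aca}). Our argument
does not assume the theorem of~\cite{HLSXXZ}, so it also gives an
elementary proof of that theorem.

Here is the idea for $m=\ell=1$. Let $h(n)=c(2n)$. It is enough to
solve any one of the colorings $n \mapsto h(un+v)$. Suppose first that
there is a finite block of colors with the following property. For
arbitrarily large $D$, there is an $n \geq D$ such that the block
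appears in $h$ at $2n$, while the block with the opposite colors does
not appear at any of $n,\ldots,n+D$. Searching for such numbers gives
$n_0<n_1<\cdots$ such that, whenever $i<j$, the blocks at $n_i+n_j$ and
$2n_j$ are not opposite. As there are only two colors, they agree in
some position. Ramsey's Theorem makes this position and its color
constant, and we have a solution.

Now suppose that there is no such block, even if we allow a block to
look at several multiples of $n$ at once. Then whatever appears at $2n$
appears with the colors swapped a little to the right of $n$. We show
that in this case a block that appears with bounded gaps on arbitrarily
long intervals must appear with bounded gaps everywhere, and so must
its opposite. We can then build a solution one element at a time,
keeping the set of possible later elements syndetic. At each step we
find two candidates $b,b'$, and many pairs $a,a'$ of possible later
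elements, such that
\[
b+a=b'+a' \quad\text{and}\quad h(2a) \neq h(2a').
\]
Whatever the color of the common sum, it equals $h(2a)$ or $h(2a')$, and
this will imply that one of the two candidates can be used. Being
syndetic is a $\Sigma^0_2$ property, so the jump of $c$ can carry out
the construction.

The use of affine changes of variable together with the involution that
swaps the colors comes from~\cite{HLSXXZ}. Kousek and
Radi\'c~\cite{KR} had observed that allowing a shift of $B+B$ does not
change Owings's question. Our Lemma~\ref{spread} takes the place of
Hindman's result on colorings with long monochromatic intervals.

We do not determine the exact reverse-mathematical strength of OT. In
particular, we do not know whether it implies $\ACA$. This question is
discussed in the last section.

\section{Patterns and reflecting colorings}
\label{patterns}

Fix $m,\ell \geq 1$ and $c : \mathbb N \rightarrow 2$. Until further
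notice, ``solution'' refers to $\OT^{m,\ell}$. Let
\[
k=m+\ell, \qquad \rho=\ell/k, \qquad h(n)=c(kn).
\]
Note that $0<\rho<1$.

\begin{lem}
\label{affine}
Let $u \geq 1$ and $v \geq 0$. If $B$ is a solution to the coloring
$n \mapsto h(un+v)$, then $\{kux+v : x \in B\}$ is a solution to $c$.
\end{lem}

\begin{proof}
We have $m(kux+v)+\ell(kuy+v)=k(u(mx+\ell y)+v)$.
\end{proof}

A \emph{term} is an expression $h(un+v)$ in the variable $n$, where
$u \geq 1$ and $v \geq 0$ are integers. A \emph{pattern} is a formula
$P(n)$ built using $\wedge$, $\vee$, and $\neg$ from finitely many
atomic formulas $\tau=0$ and $\tau=1$, where $\tau$ is a term. Its
\emph{dual} $\overline P$ is obtained by exchanging $\tau=0$ and
$\tau=1$ throughout. Taking duals commutes with the connectives. If
$P(n)$ is a pattern, $u \geq 1$, and $v \geq 0$, then $P(un+v)$ is
again a pattern, with dual $\overline P(un+v)$.

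Say that two numbers are \emph{opposite} on a set of terms if each of
these terms takes different values at the two numbers. Since $h$ has
only two colors,
\begin{equation}
\label{opp}
\text{if $x$ and $y$ are opposite on the terms of $P$, then
$P(x) \Leftrightarrow \overline P(y)$.}
\end{equation}

A pattern $P$ is \emph{syndetic} if there is a $G$ such that for every
$n$, it holds somewhere in $[n,n+G]$. We call $G$ a \emph{gap bound}
for $P$. The pattern is \emph{piecewise syndetic} if there is a $G$
such that $\bigvee_{j \leq G} P(n+j)$ holds throughout arbitrarily long
intervals.

\begin{defn}
\label{refldef}
The coloring $c$ is \emph{reflecting} if for every pattern $P$ there is
a $D$ with the following property: whenever $n \geq D$ and $P(kn)$
holds, there is a $t \leq D$ such that $\overline P(mt+\ell n)$ holds.
\end{defn}

If $D$ has this property, then so does every larger number. We begin
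with the colorings that are not reflecting.

\begin{prop}
\label{nonrefl}
Suppose that $c$ is not reflecting. Then there is a $c$-computable
coloring $e$ of $[\mathbb N]^2$ with finitely many colors such that,
for each infinite set $H$ homogeneous for $e$, some strictly increasing
$c$-computable function maps $H \setminus \{\min H\}$ onto a solution
to $c$.
\end{prop}

\begin{proof}
Let $P$ be a pattern for which there is no $D$ as in
Definition~\ref{refldef}. Let $n_0=0$, and let $n_{j+1}$ be the least
$n>n_j$ such that $P(kn)$ holds and $\overline P(mt+\ell n)$ fails for
all $t \leq n_j$. There is such an $n$, as otherwise we could take
$D=n_j+1$. The sequence $n_0<n_1<\cdots$ is $c$-computable.

Let $i<j$. Then $P(kn_j)$ holds and $\overline P(mn_i+\ell n_j)$ fails.
By \eqref{opp}, there are a term $\tau$ of $P$ and an $\varepsilon<2$
such that
\[
\tau(mn_i+\ell n_j)=\tau(kn_j)=\varepsilon.
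\]
Let $e(\{i,j\})$ be the first such pair $(\tau,\varepsilon)$ in some
fixed ordering.

Suppose that $H$ is infinite and homogeneous with color
$(\tau,\varepsilon)$, where $\tau$ is $h(un+v)$, and let
$H_0=H \setminus \{\min H\}$. Then $\tau(mn_i+\ell n_j)=\varepsilon$
for all $i \leq j$ in $H_0$. For $i<j$ this follows from the color of
$\{i,j\}$, and for $i=j$ it follows from the color of $\{\min H,j\}$.
By Lemma~\ref{affine}, the function $j \mapsto kun_j+v$ maps $H_0$ onto
a solution to $c$.
\end{proof}

We now turn to reflecting colorings. The first step is to remove the
restriction to multiples of $k$.

\begin{lem}
\label{pull}
Suppose that $c$ is reflecting. For every pattern $P$ there is a $D$
such that, whenever $N \geq D$ and $P(N)$ holds, $\overline P$ holds at
some integer in $[\rho N,\rho N+D]$.
\end{lem}

\begin{proof}
Choose $D_0$ as in Definition~\ref{refldef} for all of the patterns
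$P(n+r)$ with $r<k$, and let $D=k(D_0+1)$. Suppose that $N \geq D$ and
$P(N)$ holds. Write $N=kn+r$ with $r<k$. Then $n \geq D_0$, so
$\overline P(M)$ holds for some $M=mt+\ell n+r$ with $t \leq D_0$. We
have
\[
0 \leq M-\rho N=mt+(1-\rho)r \leq D. \qedhere
\]
\end{proof}

\begin{lem}
\label{spread}
Suppose that $c$ is reflecting. If a pattern $P$ is piecewise syndetic,
then both $P$ and $\overline P$ are syndetic.
\end{lem}

\begin{proof}
Let $D$ be as in Lemma~\ref{pull} for $P$. Choose $G$ so large that
$\rho G+D+1 \leq G$ and the pattern
\[
S(n) \colon \quad \bigvee_{j \leq G} P(n+j)
\]
holds throughout arbitrarily long intervals. We claim that
\begin{equation}
\label{contract}
\text{if $N \geq D$ and $S(N)$ holds, then
$\overline S(\lfloor \rho N \rfloor)$ holds.}
\end{equation}
To see this, take $j \leq G$ such that $P(N+j)$ holds. By the choice of
$D$, there is an $M \in [\rho(N+j),\rho(N+j)+D]$ at which $\overline P$
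holds. Then
\[
\lfloor \rho N \rfloor \leq M \leq \lfloor \rho N \rfloor+1+\rho G+D
\leq \lfloor \rho N \rfloor+G,
\]
which proves \eqref{contract}.

Now let $E \geq 1$ be as in Lemma~\ref{pull} for the pattern $\neg S$,
and let $L \geq E/\rho$ be an integer. Assume for a contradiction that
$S$ fails infinitely often. Since $S$ also holds on intervals of length
$L$ arbitrarily far to the right, there is an $N \geq \max(D,E)$ such
that $S$ fails at $N$ and holds at each of $N+1,\ldots,N+L$. By the
choice of $E$, there is an integer $M \in [\rho N,\rho N+E]$ at which
$\overline S$ fails.

As $\rho(N+1)<M+1$ and $M \leq \rho(N+L)$, we have
\[
\lfloor \rho(N+1) \rfloor \leq M \leq \lfloor \rho(N+L) \rfloor.
\]
The function $x \mapsto \lfloor \rho x \rfloor$ increases by $0$ or $1$
at each step, so $M=\lfloor \rho x \rfloor$ for some integer
$x \in [N+1,N+L]$. But then $\overline S(M)$ holds by \eqref{contract},
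a contradiction.

Thus $S$ holds at all sufficiently large numbers. By \eqref{contract},
so does $\overline S$. Hence $P$ and $\overline P$ are syndetic.
\end{proof}

\begin{cor}
\label{prime}
Suppose that $c$ is reflecting. If a finite disjunction of patterns is
syndetic, then so is one of the disjuncts.
\end{cor}

\begin{proof}
By induction, it is enough to consider a syndetic pattern $P \vee Q$,
with gap bound $G$. If $P$ is not syndetic, then it fails throughout
arbitrarily long intervals $[x,y]$. For each such interval,
$\bigvee_{j \leq G} Q(n+j)$ holds throughout $[x,y-G]$. So $Q$ is
piecewise syndetic, and hence syndetic by Lemma~\ref{spread}.
\end{proof}

The following example is not needed later, but it shows that
Proposition~\ref{nonrefl} does not cover all colorings.

\begin{ex}
Let $m=\ell=1$, and let $c(n)$ be the parity of the number of ones in
the binary expansion of $n$, so that $h=c$. We show that $c$ is
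reflecting. It is enough to check that if a pattern $P$ holds at some
$N$, then $\overline P$ is syndetic.

Let $U$ bound the coefficients $u$ in the terms of $P$, and let
$w(x)=(c(ux))_{1 \leq u \leq U} \in (\mathbb Z/2\mathbb Z)^U$. If
$Uy<2^M$, then $w(2^Mx+y)=w(x)+w(y)$, so the range of $w$ is a
subgroup. It contains $\mathbf 1=(1,\ldots,1)$, because $u(2^j-1)$ has
exactly $j$ ones in binary when $1 \leq u \leq 2^j$. Choose $M$ so that
every value of $w$ is attained at some $y$ with $Uy<2^M$. Then each
interval $[2^Mx,2^M(x+1))$ contains a $z$ with $w(z)=\mathbf 1$.
Finally, choose $K$ so that $uN+v<2^K$ for all terms $h(un+v)$ of $P$.
If $w(z)=\mathbf 1$, then $N$ and $N+2^Kz$ are opposite on these terms,
so $\overline P(N+2^Kz)$ holds.
\end{ex}

\section{The effective content of $\OT^{m,\ell}$}
\label{effective}

We keep the notation of the previous section. For a finite set
$F \subseteq \mathbb N$, let $A_F(n)$ be a pattern expressing that
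\[
h(mx+\ell n)=h(kn) \quad \text{for all } x \in F.
\]
In particular, $A_\emptyset$ always holds. We think of $F$ as an
initial segment of the set we are building, and of $A_F$ as describing
the numbers that may follow it.

\begin{lem}
\label{extend}
Suppose that $c$ is reflecting and $A_F$ is syndetic. Then there is a
$b$, greater than every element of $F$, such that $A_F(b)$ holds and
$A_{F \cup \{b\}}$ is syndetic.
\end{lem}

\begin{proof}
Let $G$ be a gap bound for $A_F$. Let $T$ be the finite set of terms
\[
h(k(un+v)) \quad\text{and}\quad h(mx+\ell(un+v)),
\]
where $u \in \{m,\ell\}$, $v \leq G$, and $x \in F$. For each
assignment of colors to the members of $T$, consider the conjunction
stating that they have these colors. Every number satisfies one of
these finitely many patterns, so by Corollary~\ref{prime} one of them,
say $Q$, is syndetic. By Lemma~\ref{spread}, $\overline Q$ is syndetic
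too, say with gap bound $G'$. So $Q(n)$ implies
\[
\bigvee_{1 \leq d \leq G'+1} \bigl(Q(n) \wedge \overline Q(n+d)\bigr).
\]
Using Corollary~\ref{prime} again, fix $d \geq 1$ such that the pattern
$Q(n) \wedge \overline Q(n+d)$ is syndetic, and call this pattern
$R(n)$.

Suppose that $R(n)$ holds. Then $n$ and $n+d$ are opposite on $T$. Let
$z=un+v$, where $u \in \{m,\ell\}$ and $v \leq G$. Replacing $n$ by
$n+d$ replaces $z$ by $z+ud$, so
\begin{equation}
\label{flip}
h(k(z+ud)) \neq h(kz) \quad\text{and}\quad
A_F(z+ud) \Leftrightarrow A_F(z).
\end{equation}
The equivalence holds because both sides of each equation in $A_F$
change value.

We first choose two candidates. Take $n_0$ such that $R(n_0)$ holds and
$\ell n_0$ exceeds every element of $F$. There is a
$b' \in [\ell n_0,\ell n_0+G]$ such that $A_F(b')$ holds. Let
$b=b'+\ell d$. By \eqref{flip} with $u=\ell$, we also have $A_F(b)$.

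Now let $n$ be any number such that $R(n)$ holds. There is an
$a \in [mn,mn+G]$ such that $A_F(a)$ holds. Let $a'=a+md$. By
\eqref{flip} with $u=m$, we have $A_F(a')$ and $h(ka) \neq h(ka')$.
Furthermore,
\[
mb+\ell a=mb'+m\ell d+\ell a=mb'+\ell a'.
\]
The value of $h$ at this number must be one of $h(ka)$ and $h(ka')$. In
the first case $A_{F \cup \{b\}}(a)$ holds, and in the second
$A_{F \cup \{b'\}}(a')$ holds.

Thus $A_{F \cup \{b\}} \vee A_{F \cup \{b'\}}$ holds somewhere in
$[mn,mn+G+md]$ whenever $R(n)$ holds. Since $R$ is syndetic, so is this
disjunction. By Corollary~\ref{prime}, one of $b$ and $b'$ is as
required.
\end{proof}

We can now prove the dichotomy on which all of our upper bounds rest.

\begin{thm}
\label{dichotomy}
For every instance $c$ of $\OT^{m,\ell}$, at least one of the following
holds.
\begin{enumerate}
\item There is a $c'$-computable solution to $c$.
\item There is a $c$-computable coloring $e$ of $[\mathbb N]^2$ with
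finitely many colors such that, for each infinite set $H$ homogeneous
for $e$, some strictly increasing $c$-computable function maps
$H \setminus \{\min H\}$ onto a solution to $c$.
\end{enumerate}
\end{thm}

\begin{proof}
If $c$ is not reflecting, then (2) holds by Proposition~\ref{nonrefl}.
So suppose that $c$ is reflecting. We define $b_0<b_1<\cdots$ so that,
writing $F_s=\{b_j : j<s\}$, each $A_{F_s}$ is syndetic and holds at
$b_s$. The pattern $A_{F_0}=A_\emptyset$ is syndetic. Given $F_s$,
search for a pair $(b,G)$ such that $b$ exceeds every element of $F_s$,
$A_{F_s}(b)$ holds, and $G$ is a gap bound for $A_{F_s \cup \{b\}}$.
This condition is $\Pi^0_1$ relative to $c$, so $c'$ can decide it. By
Lemma~\ref{extend} the search succeeds. Let $b_s$ be the number $b$
that it finds.

For $j<s$ we have $h(mb_j+\ell b_s)=h(kb_s)$, since $A_{F_s}(b_s)$
holds. For $j=s$ the same equation is trivial. Choose $\varepsilon<2$
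such that $B=\{b_s : h(kb_s)=\varepsilon\}$ is infinite. Then $B$ is a
$c'$-computable solution to $h$. By Lemma~\ref{affine},
$\{kx : x \in B\}$ is a $c'$-computable solution to $c$.
\end{proof}

To use the second alternative, we need the following facts about
Ramsey's Theorem.

\begin{thm}
\label{ramsey}
Let $e$ be a computable coloring of $[\mathbb N]^2$ with finitely many
colors.
\begin{enumerate}
\item \textup{(Jockusch~\cite{J})} There is an infinite $\Pi^0_2$
homogeneous set for $e$.
\item \textup{(Essentially Jockusch~\cite{J})} Every degree that is PA
relative to $\emptyset'$ computes an infinite homogeneous set for $e$.
\item \textup{(Seetapun; see~\cite{SS})} If $C$ is not computable, then
some infinite homogeneous set for $e$ does not compute $C$.
\item \textup{(Cholak, Jockusch, and Slaman~\cite{CJS})} There is an
infinite low$_2$ homogeneous set for $e$.
\end{enumerate}
\end{thm}

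For (2), recall that the Erd\H{o}s--Rado tree of $e$ is infinite,
computable, and finitely branching. It is therefore
$\emptyset'$-computably bounded, so a degree that is PA relative to
$\emptyset'$ computes a path through it. On such a path the color of a
pair depends only on its smaller element, so the path computes an
infinite homogeneous set.

\begin{thm}
\label{upper}
Let $c$ be a computable instance of $\OT^{m,\ell}$.
\begin{enumerate}
\item There is a $\Pi^0_2$ solution to $c$.
\item Every degree that is PA relative to $\emptyset'$ computes a
solution to $c$. In particular, there is a solution $B$ with
$B' \leq_{\mathrm T} \emptyset''$.
\item If $C \not\leq_{\mathrm T} \emptyset'$, then some solution to $c$
does not compute $C$.
\item There is a solution to $c$ that is $\Delta^0_2$ or low$_2$.
\end{enumerate}
\end{thm}

\begin{proof}
A $\Delta^0_2$ solution witnesses all four statements. If there is no
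such solution, let $e$ be as in Theorem~\ref{dichotomy}(2). Let $H$ be
an infinite homogeneous set for $e$, and let $B$ be the corresponding
solution. Then $B$ is the image of $H \setminus \{\min H\}$ under a
strictly increasing computable function, so $B \leq_{\mathrm T} H$, and
$B$ is $\Pi^0_2$ if $H$ is. Now apply Theorem~\ref{ramsey}. For the
last sentence of (2), the Low Basis Theorem~\cite{JS} relative to
$\emptyset'$ gives a degree that is PA relative to $\emptyset'$ and has
jump $\mathbf 0''$.
\end{proof}

The matching lower bound comes from~\cite{CDHJSW}. There, a function
$f : [\mathbb N]^2 \rightarrow \mathbb N$ is called
\emph{addition-like} if it meets three conditions. First, $f$ is
computable. Second, from $x$ and $n$ we can compute a number beyond
which all $y$ satisfy $f(\{x,y\})>n$. Third, the fibers of the maps
$y \mapsto f(\{x,y\})$ have size bounded by a constant independent of
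$x$. The proof of the following result uses the computable Lov\'asz
Local Lemma of Rumyantsev and Shen~\cite{RS}.

\begin{thm}[Csima, Dzhafarov, Hirschfeldt, Jockusch, Solomon, and
Westrick~\cite{CDHJSW}]
\label{lower}
For each addition-like $f$ there is a computable
$c : \mathbb N \rightarrow 2$ with the following property. If $H$ is
infinite and $c \circ f$ is constant on $[H]^2$, then $H$ is not
$\Sigma^0_2$, and $H$ computes a function that is diagonally
noncomputable relative to $\emptyset'$.
\end{thm}

\begin{cor}
\label{optimal}
For all $m,\ell \geq 1$, every computable instance of $\OT^{m,\ell}$
has a $\Pi^0_2$ solution, and some computable instance has no
$\Sigma^0_2$ solution.
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{upper}(1). For the second, let
\[
f_{m,\ell}(\{x,y\})=m\min(x,y)+\ell\max(x,y).
\]
This function is computable, satisfies $f_{m,\ell}(\{x,y\}) \geq y$,
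and is strictly increasing in $y$ for fixed $x$. So it is
addition-like. If $B$ is a solution to an instance $c$ of
$\OT^{m,\ell}$, then $c \circ f_{m,\ell}$ is constant on $[B]^2$, so
the coloring given by Theorem~\ref{lower} has no $\Sigma^0_2$ solution.
\end{proof}

\section{The logical strength of $\OT^{m,\ell}$}

The proof of Theorem~\ref{dichotomy} treats patterns as finite objects
and asks only arithmetical questions about them. It can therefore be
formalized with little change.

\begin{thm}
\label{aca}
$\ACA$ proves $\forall m,\ell \geq 1\ \OT^{m,\ell}$.
\end{thm}

\begin{proof}
Work in $\ACA$, and fix $m$, $\ell$, and $c$. Patterns are coded by
numbers. Duals, substitutions, and finite conjunctions and disjunctions
are primitive recursive operations on codes, and the relation ``$P$
holds at $n$'' is $\Delta^0_1$ in $c$. So the statements that a pattern
is syndetic, that it is piecewise syndetic, and that $c$ is reflecting
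are all arithmetical in $c$.

Suppose that $c$ is not reflecting. The sequence $n_0,n_1,\ldots$ and
the coloring $e$ in the proof of Proposition~\ref{nonrefl} exist by
primitive recursion and minimization. Ramsey's Theorem for pairs and
arbitrarily many colors is provable in $\ACA$
\cite[Section~III.7]{Simpson}, so $e$ has an infinite homogeneous set.
The rest of that proof turns this set into a solution.

Suppose instead that $c$ is reflecting. The choice of a common $D_0$ in
Lemma~\ref{pull} is an instance of arithmetical bounding. The induction
in Corollary~\ref{prime} is on an arithmetical statement about the
initial segments of a coded list of patterns. Both are available in
$\ACA$, and the remaining steps in Lemmas~\ref{pull}, \ref{spread},
and~\ref{extend} need no further induction or comprehension beyond
$\RCA$. By arithmetical comprehension, there is a set $Z$ consisting of
the codes of all finite sets $F$ such that $A_F$ is syndetic. Given
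$F \in Z$, Lemma~\ref{extend} shows that there is a least $b$ above all
elements of $F$ such that $A_F(b)$ holds and $F \cup \{b\} \in Z$.
Iterating this operation from $\emptyset$, by primitive recursion
relative to $c \oplus Z$, gives $b_0<b_1<\cdots$ such that
$h(mb_j+\ell b_s)=h(kb_s)$ for all $j \leq s$. We obtain a solution
from this sequence as in the proof of Theorem~\ref{dichotomy}.
\end{proof}

Let $\RRT^2_2$ be the Rainbow Ramsey Theorem for pairs: if a coloring
of $[\mathbb N]^2$ uses each color at most twice, then it is injective
on $[R]^2$ for some infinite $R$. For each addition-like $f$, it is
shown in~\cite{CDHJSW} that $\RRT^2_2$ follows over $\RCA$ from the
statement that every $c : \mathbb N \rightarrow 2$ has an infinite $H$
with $c \circ f$ constant on $[H]^2$. We can apply this result to
$f_{m,\ell}$. Also, $\WKL$ has an $\omega$-model all of whose members
are low, and $\OT^{m,\ell}$ fails in that model by
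Corollary~\ref{optimal}. Together with Theorem~\ref{aca}, these facts
give the following bounds.

\begin{cor}
For all $m,\ell \geq 1$, the principle $\OT^{m,\ell}$ is provable in
$\ACA$, implies $\RRT^2_2$ over $\RCA$, and is not provable in $\WKL$.
\end{cor}

\section{Open Questions}

Corollary~\ref{optimal} locates the solutions to OT exactly in the
arithmetical hierarchy, but a gap remains in reverse mathematics.

\begin{q}
Does OT imply $\ACA$ over $\RCA$? Is there a computable instance of OT
all of whose solutions compute $\emptyset'$?
\end{q}

By Theorem~\ref{upper}(3), only $\Delta^0_2$ sets can be coded into all
solutions to a computable instance. By Proposition~\ref{nonrefl} and
Theorem~\ref{ramsey}(3), an instance that codes a noncomputable set
must be reflecting. The same colorings are the obstacle in the next
question.

\begin{q}
Does Ramsey's Theorem for pairs, with arbitrarily many colors, imply
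OT? Does every computable instance of OT have a low$_2$ solution?
\end{q}

The lower bounds above use only the sums of distinct elements, so they
say nothing about how much the doubles contribute.

\begin{q}
Does $\HT^{=2}_2$ imply OT? Does OT imply $\RT^2_2$?
\end{q}

\begin{q}
Are the principles $\OT^{m,\ell}$ all equivalent over $\RCA$?
\end{q}

\end{document}
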